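# Erosion Problems Over Planar Monotone Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monotone cellular automaton with linearly ordered states is an eroder if it wipes out every finite island of non-zero states. In the plane it was not known whether this property is decidable, even for three states. We show that it is decidable for any number of states.

## 1. Introduction

Monotone cellular automata have linearly ordered states $0<1<\dots<m$ and a local rule that preserves this order. Such an automaton is an *eroder* if every configuration with finitely many non-zero cells eventually becomes all zero. Eroders are the basic examples of local error correction. With two states, they are exactly the monotone automata whose all-zero configuration is stable under small random noise [Too80].

Two cases have been understood since the 1970s. For two states and any dimension, Toom [Too76] showed that erosion is equivalent to the emptiness of an intersection of polytopes that can be read off the rule. For one dimension and any number of states, Gal'perin [Gal76, Gal77] showed that fronts move at computable rational speeds, and gave a criterion in terms of these speeds.

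Much less is known with three or more states in the plane. In both classical cases an eroder works in time linear in the diameter of the island, but de Menezes and Toom [MT06] found a planar three-state eroder that needs quadratic time. De Santana, Ramos and Toom [SRT15] analyzed a related three-state model on the Euclidean plane. Gács and Törmä [GT22] note that no characterization of multi-dimensional eroders has been found. Gács [Gác23, Section 8] records that it is unknown whether erosion is decidable at all for three states in the plane.

**Our contribution.** First, we show that erosion is decidable in the plane for every number of states. Second, we show that if some island survives, then some island survives along a straight line in space-time, and we compute the set of all velocities at which this can happen.

| | two states | three states | any number of states |
|---|---|---|---|
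| line | decidable [Too76] | decidable [Gal76, Gal77] | decidable [Gal76, Gal77] |
| plane | decidable [Too76] | **decidable** | **decidable** |

The method comes from the proof of the Belt Theorem for simulation on one-counter nets by Hofman, Lasota, Mayr and Totzke [HLMT16]. They replace a game with unbounded counters by finite *slope games*, which compare the first cycle of a play with a given slope. They then transfer strategies back by *rolling back* cycles, at a bounded additive cost. We adapt both steps to a game that describes the evolution of an island.

Several other ingredients are also borrowed. Games that stop at the first cycle go back to [EM79], and potentials are a standard tool for mean-payoff games [GKK88]. Breaking ties in one direction by a second direction is the idea of perfect half-spaces [JLS15]. The distance estimate in Section 6.3 is Blackwell's [Bla56]. We prove everything we need from these sources.

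Section 2 states the result and outlines the proof. Section 3 introduces the game and some geometry. Section 4 gives a finite criterion for erosion, and Sections 5 and 6 prove its two directions. Section 7 lists open problems.

## 2. Statement of the Result

**Definition 1.** Fix $m,r\ge1$ and let $W=\{-r,\dots,r\}^2$. A *pattern* is a map $a:W\to\{0,\dots,m\}$. A *monotone rule* $f$ maps patterns to $\{0,\dots,m\}$ so that $a\le a'$ implies $f(a)\le f(a')$. It acts on configurations $c:\mathbb Z^2\to\{0,\dots,m\}$ by
$$F(c)(x)=f\big(v\mapsto c(x-v)\big).$$
As in [GT22], we assume that $f$ maps the constant patterns $0$ and $m$ to $0$ and $m$. An *island* is a configuration with finitely many non-zero cells. $F$ is an *eroder* if for every island $c$ there is a $t$ with $F^t(c)=0$.

The assumption on $m$ is harmless. Iterating $q\mapsto f(q,\dots,q)$ from $m$ leads down to a fixed point, and after $m$ steps no larger state occurs.

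**Example 2.** Let $m=2$, $r=1$, and let $e_1,e_2$ be the unit vectors. Put
$$\begin{aligned}
F(c)(x)=2&\iff c(x)=2\ \text{ and }\ \big(c(x-e_1)=2\text{ or }c(x+e_2)\ge1\big),\\
F(c)(x)\ge1&\iff c(x)=2\ \text{ or }\ \big(c(x)\ge1\text{ and }c(x+e_1)\ge1\big).
\end{aligned}$$
No cell ever increases. In the top row of an island the 2s turn into 1s from the left, and then the 1s vanish from the right. So $F$ is an eroder. In a square of 2s, each row waits until the row above it is gone, so erosion takes quadratic time, as in [MT06].

We study the following problem.

> **Planar Erosion Problem**
> INPUT: Numbers $m,r$ and a monotone rule $f$.
> QUESTION: Is $F$ an eroder?

**Theorem 3.** *The planar erosion problem is decidable.*

We call the states $1,\dots,m$ *levels*. For a level $i$, let $S_i$ be the set of velocities $p\in\mathbb R^2$ such that some island $c$ satisfies $F^t(c)(\lfloor tp\rfloor)\ge i$ for all $t\in\mathbb N$. Theorem 3 follows from a description of these sets.

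**Theorem 4 (Belt Theorem for planar automata).**
1. *$F$ is an eroder if and only if $S_1=\emptyset$.*
2. *Every $S_i$ is convex. It is a finite union of points, open segments and open polygons with rational vertices, and this union can be computed from $f$.*

**Outline of the proof.** We read the evolution backwards in time as a game, whose cycles have finitely many mean velocities. These determine finitely many *cells* in the plane of velocities. A *profile* lists, for each level, the cells in which that level is claimed to persist.

We impose two decidable conditions on profiles. The first is a convexity condition that generalizes Toom's. It does not detect slow erosion, as in Example 2, where a boundary recedes one row at a time. The second condition excludes this by means of slope games. The main point is that it is needed only on the finitely many lines that contain two mean velocities.

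Every island yields a profile that satisfies both conditions. Conversely, from such a profile we build nested polygons, and a strategy that stays at bounded distance from their dilations.

## 3. Preliminaries

### 3.1. The Erosion Game

**Definition 5.** The *erosion game* is played by Keeper (she) and Eraser (he). A position is a triple $(q,x,t)$ of a level, a point of the plane and a time $t\in\mathbb N$. If $t>0$, a round is played as follows.

1. Keeper chooses a pattern $a$ with $f(a)\ge q$.
2. Eraser chooses $v\in W$ with $a(v)\ne0$.

The next position is $(a(v),x-v,t-1)$, and we call $(q,v,a(v))$ a *move*. A position with $x\in\mathbb Z^2$ is *$R$-winning* if Keeper can ensure $\|x\|_\infty\le R$ at time $0$.

Neither player can get stuck. Every $R$-winning position satisfies $\|x\|_\infty\le R+rt$. At level $q$, Keeper may always play as if she were at a higher level, because a pattern allowed there is also allowed at $q$. This is where the linear order is used.

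Let $c_R$ be the island that equals $m$ on $[-R,R]^2$ and $0$ elsewhere. Every island lies below some $c_R$.

**Proposition 6.** *A position $(q,x,t)$ is $R$-winning iff $F^t(c_R)(x)\ge q$.*

*Proof.* The case $t=0$ is clear. By monotonicity, $F(c)(x)\ge q$ holds iff some pattern $a$ satisfies $f(a)\ge q$ and $c(x-v)\ge a(v)$ for all $v$. The claim follows by induction on $t$. ∎

### 3.2. Cycles and Rollbacks

A *cycle* is a sequence of moves that returns to its first level and repeats no other level. Its *mean* is the average of its vectors $v$. A cycle of length $l$ and mean $z$ changes $(x,t)$ by $-l(z,1)$. Let $B=[-r,r]^2$. All means lie in the finite set
$$M=\{y/l : y\in\mathbb Z^2,\ 1\le l\le m\}\cap B.$$

We will use auxiliary games that have the same rounds, ignore $x$ and $t$, and stop at the latest when a level repeats. They are finite, and hence determined. A strategy $\sigma$ for such a game can be used in long plays *with rollbacks*: whenever a cycle closes, the player deletes it from the history and continues from the shortened history. That history is always cycle-free and consistent with $\sigma$, which gives the following.

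**Lemma 7.** *Suppose a player follows $\sigma$ with rollbacks. Up to the first time that the auxiliary game stops for a reason other than a repeated level, the moves played split into cycles and at most $m$ further moves. Each of these cycles is closed in some play of the auxiliary game that is consistent with $\sigma$.*

### 3.3. Cells

Let $V_m=M$. For $i=m,\dots,1$, let $\mathcal L_i$ be the set of lines through two points of $V_i$, and let $V_{i-1}$ be the set of intersection points of two lines of $\mathcal L_i$. Since $M$ contains the corners of $B$, we have $V_i\subseteq V_{i-1}$, and the sides of $B$ lie on lines of $\mathcal L_m$. We call the lines of $\mathcal L_m$ *critical*.

Fix an affine equation $\alpha=0$ for each line. An *$i$-cell* is a maximal non-empty set on which the equation of every line of $\mathcal L_i$ has constant sign. The $i$-cells inside $B$ are points, open segments and open polygons with vertices in $V_{i-1}$. For $j>i$, every $j$-cell is a union of $i$-cells.

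**Lemma 8.** *Let $X$ be a union of points of $M$ and of $j$-cells inside $B$, for levels $j>i$. Then $\operatorname{conv}X$ is a union of $i$-cells.*

*Proof.* For $Y\subseteq V_i$, let $P(Y)$ be the set of convex combinations of $Y$ in which all weights are positive. This is the relative interior of $\operatorname{conv}Y$, and so a union of $i$-cells. The set $X$ is a finite union of sets $P(Y)$. The convex combinations with positive weights of one point from each of $P(Y_1),\dots,P(Y_k)$ form exactly $P(Y_1\cup\dots\cup Y_k)$. Hence $\operatorname{conv}X$ is also a union of sets $P(Y)$. ∎

A real sequence has *sign* $0$, $+$ or $-$ if it is bounded, tends to $+\infty$ or tends to $-\infty$, respectively. For an affine function $\alpha$, let $\hat\alpha$ be the linear form with $\hat\alpha(x,t)=t\,\alpha(x/t)$. A sequence $(x_k,t_k)$ with $t_k\to\infty$ *enters* an $i$-cell if, for every line $\alpha=0$ of $\mathcal L_i$, the sequence $\hat\alpha(x_k,t_k)$ has the sign that $\alpha$ has on the cell.

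**Lemma 9.** *If finitely many linear forms each have a sign along a sequence $(y_k)$ of real vectors, then they take these signs at some vector $y$. In particular, every sequence $(x_k,t_k)$ with $t_k\to\infty$ has a subsequence that enters an $i$-cell.*

*Proof.* Project $y_k$ orthogonally onto the common kernel of the forms of sign $0$. This changes $y_k$ by a bounded vector, so for large $k$ the projection has the required signs.

For the second claim, pass to a subsequence along which all forms $\hat\alpha$ have a sign. Apply the first claim to these forms and the form $t$, and take the cell that contains $x/t$. ∎

For fixed $R$, a sequence of $R$-winning positions can only enter cells inside $B$.

## 4. Consistent Profiles

A *profile* is a tuple $C=(C_1,\dots,C_m)$ in which $C_i$ is a union of $i$-cells inside $B$. There are finitely many profiles. We write $C_{>i}=\bigcup_{j>i}C_j$.

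### 4.1. Cycle Games

**Definition 10.** The *cycle game of level $i$* starts at level $i$. It stops when a level above $i$ is reached or a level repeats. For a strategy $\tau$ of Eraser, let $M_\tau\subseteq M$ be the set of means of the cycles closed in plays consistent with $\tau$.

Our first condition on a profile is the following.

> **(C1)** $C_i\subseteq\operatorname{conv}(C_{>i}\cup M_\tau)$ for every level $i$ and every strategy $\tau$ of Eraser in the cycle game of level $i$.

For $m=1$, the sets $M_\tau$ play the role of Toom's zero-sets. For larger $m$, this condition is not enough. In Example 2, Keeper can force from level 2 a cycle with mean in $\{0,e_1\}$. She can also force one with mean in $\{0,-e_1\}$. So the profile with $C_1=\emptyset$ and $C_2=\{0\}$ satisfies (C1), although no island survives.

### 4.2. Slope Games

Consider a critical line with a choice of side. Write it as $\ell=\{p:\langle p,n\rangle=h\}$, with $n\in\mathbb Z^2$ and $h\in\mathbb Z$. The points with $\langle p,n\rangle>h$ lie *beyond* $\ell$. Fix a non-zero $u\in\mathbb Z^2$ orthogonal to $n$, and say that $u$ points to the *right*.

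The *depth* of a position, and its *offset* from a point $s\in\ell$, are
$$d=ht-\langle x,n\rangle,\qquad o_s=\langle x-ts,u\rangle .$$
A move with vector $v$ adds $g(v)=\langle v,n\rangle-h$ to the depth and $\langle s-v,u\rangle$ to the offset. Thus a cycle whose mean is beyond $\ell$ increases the depth. A cycle with mean $z\in\ell$ preserves the depth, and it increases $o_s$ iff $z$ is left of $s$.

Number the 1-cells in $\ell\cap B$ from left to right as $1,\dots,N$. The odd cells are points and the even cells are open segments. Let $s_j$ be the midpoint of cell $j$, which for odd $j$ is the cell itself.

Given a profile, let $\lambda$ be the largest level such that $C_\lambda$ has a point beyond $\ell$. Let $\mu$ be the largest level such that $C_\mu$ meets $\ell$. Either number is $0$ if there is no such level. We call $\ell$ *exposed* if $\mu>\lambda$.

A *potential* is a map $\varphi:\{\lambda+1,\dots,m\}\to\mathbb Z\cup\{\infty\}$. Intuitively, $\varphi(q)$ is the depth that Keeper needs at level $q$. Let $\varphi(q)<\infty$.

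- A pattern $a$ is *$\varphi$-legal* at $q$ if $f(a)\ge q$, and $\varphi(q)+g(v)\ge\varphi(a(v))$ whenever $a(v)>\lambda$.
- A move $(q,v,q')$ is *tight* if $q'>\lambda$ and $\varphi(q)+g(v)=\varphi(q')$.

The potential is *closed* if there is a legal pattern at every level where it is finite.

**Definition 11.** Let $\psi\ge\varphi$ be potentials and let $s\in\ell$. The *right slope game* for $(\varphi,\psi,s)$ starts at a level where $\varphi$ is finite. Keeper must choose $\varphi$-legal patterns, and she loses if there is none. The game ends in one of three further ways.

1. The current level $q$ is an *exit*, meaning that $\psi(q)=\varphi(q)$. This may hold at the start. Keeper wins.
2. A move that is not tight is played. Keeper wins.
3. A cycle of tight moves is closed. Its mean lies on $\ell$, and Keeper wins iff the mean is not left of $s$.

The *left slope game* is defined symmetrically.

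Our second condition is the following.

> **(C2)** For every exposed critical line, with either choice of side, there are potentials $\varphi_1,\dots,\varphi_N$ and $\psi_0,\dots,\psi_N$ such that:
>
> **(a)** $\psi_{j-1}\ge\varphi_j$ and $\psi_j\ge\varphi_j$ for $1\le j\le N$, every $\psi_j$ is closed, and $\psi_0$ and $\psi_N$ are constantly $\infty$;
>
> **(b)** from every level where $\varphi_j$ is finite, Keeper wins the right slope game for $(\varphi_j,\psi_j,s_j)$ and the left slope game for $(\varphi_j,\psi_{j-1},s_j)$;
>
> **(c)** $\varphi_j(q)<\infty$ implies $s_j\in C_q$, and $\varphi_j(\mu)<\infty$ for some $j$.

### 4.3. Characterizing Eroders

**Definition 12.** A profile is *consistent* if it satisfies (C1) and (C2).

**Lemma 13.** *It is decidable whether a profile is consistent.*

*Proof.* Condition (C1) consists of finitely many inclusions between computable polygonal sets.

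For (C2), first choose which values of the potentials are $\infty$. The remaining values are finitely many integer unknowns. Conditions (a)–(c) depend only on the truth values of finitely many linear comparisons between these unknowns, since the comparisons determine legality, tightness and exits. For each assignment of truth values, solve the resulting finite games and test whether the comparisons have an integer solution. ∎

The next two lemmas connect profiles and islands. They are proved in Sections 5 and 6.

**Lemma 14.** *For $R\in\mathbb N$, let $C^R_i$ be the union of the $i$-cells that are entered by some sequence of $R$-winning positions of level $i$. Then the profile $C^R$ is consistent.*

**Lemma 15.** *Let $C$ be consistent, and let $X_i\subseteq C_i$ be finite sets. There is an $R$ such that $(i,\lfloor tp\rfloor,t)$ is $R$-winning for all levels $i$, all $p\in\operatorname{conv}X_i$ and all $t\in\mathbb N$.*

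*Proof of Theorems 3 and 4.* If $p\in S_i$, then the positions $(i,\lfloor tp\rfloor,t)$ are $R$-winning for all large $R$, and they enter the $i$-cell of $p$. So $p\in C^R_i$ for all large $R$. Conversely, Lemma 15 gives $C_i\subseteq S_i$ for every consistent profile. By Lemma 14, $S_i$ is therefore the union of the sets $C_i$ over all consistent profiles. By Lemma 13 this union is computable.

Any two points of $S_i$ lie in a common $C_i^R$, so $S_i$ is convex by Lemma 15.

If $S_1\ne\emptyset$, then $F$ is clearly not an eroder. If $F$ is not an eroder, then for some $R$ there are $R$-winning positions of level 1 at all times. By Lemma 9 we get $C^R_1\ne\emptyset$, and hence $S_1\ne\emptyset$. ∎

## 5. From Islands to Profiles

In this section we prove Lemma 14. We fix $R$, write $C=C^R$, and say "winning" for "$R$-winning".

### 5.1. The Convexity Condition

Let a sequence of winning positions $(i,x_k,t_k)$ enter an $i$-cell $D$. Let $\tau$ be a strategy of Eraser in the cycle game of level $i$. From each of these positions, let Keeper play a winning strategy against $\tau$ with rollbacks, until a level above $i$ is reached or time runs out. The play ends in a winning position $(j_k,x'_k,t'_k)$. By Lemma 7,
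$$(x_k,t_k)=(x'_k,t'_k)+\sum_{z\in M_\tau}l_{k,z}\,(z,1)+O(1),\qquad l_{k,z}\ge0. \tag{1}$$

Pass to a subsequence along which every $l_{k,z}$ has a sign and one of the following holds.

- The times $t'_k$ are bounded. Then so are the points $x'_k$, and we absorb $(x'_k,t'_k)$ into the term $O(1)$.
- The level $j_k$ is a constant $j>i$, and $(x'_k,t'_k)$ enters a $j$-cell $D'$. Then $D'\subseteq C_j$.

Apply Lemma 9 to the vectors $(x'_k,t'_k,(l_{k,z})_z)$ and the following forms:

- the coordinates $l_z$;
- in the second case, $t'$ and the forms that define $D'$, evaluated at $(x',t')$;
- the form $t$ and the forms that define $D$, evaluated at the right-hand side of (1) without its bounded term.

The resulting vector expresses some point of $D$ as a convex combination of points of $M_\tau$ and, in the second case, a point of $D'$. So $D$ meets $\operatorname{conv}(C_{>i}\cup M_\tau)$. By Lemma 8 it is contained in this set. This proves (C1).

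### 5.2. Potentials

Fix an exposed critical line $\ell$. The depths of the winning positions of levels above $\lambda$ are bounded from below. Otherwise some sequence of them, with a fixed level, would enter a cell beyond $\ell$.

For $q>\lambda$, let $\varphi_j(q)$ be the least $d$ such that some sequence of winning positions of level $q$ and depth $d$ enters cell $j$. Let it be $\infty$ if there is no such $d$. A sequence of constant depth with $t\to\infty$ enters cell $j$ exactly when

- $o_{s_j}$ is bounded, if $j$ is odd;
- $o_{s_{j-1}}\to+\infty$ and $o_{s_{j+1}}\to-\infty$, if $j$ is even.

A sequence that enters cell $j$ also enters the $q$-cell of $s_j$, which gives the first part of (c). Since $C_\mu$ meets $\ell$, some sequence of winning positions of level $\mu$ has bounded depth and $t\to\infty$. A subsequence has constant depth and enters one of the cells $1,\dots,N$. This gives the second part of (c).

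For odd $j$, let $T_j$ be the set of triples $(q,d,o)$ with $q>\lambda$ such that winning positions of level $q$, depth $d$ and offset $o$ from $s_j$ exist at arbitrarily large times. Offsets from the rational point $s_j$ lie in a discrete set. Hence $\varphi_j(q)$ is the least $d$ that occurs with $q$ in $T_j$. As there are finitely many patterns, we also have:

> $(*)$ For every $(q,d,o)\in T_j$ there is a pattern $a$ with $f(a)\ge q$ such that every move $(q,v,a(v))$ with $a(v)>\lambda$ leads to a triple in $T_j$.

Still for odd $j$, define
$$\begin{aligned}
\psi_j(q)&=\min\{d:(q,d,o)\in T_j\text{ for a set of offsets }o\text{ unbounded above}\},\\
\psi_{j-1}(q)&=\min\{d:(q,d,o)\in T_j\text{ for a set of offsets }o\text{ unbounded below}\},
\end{aligned}$$
where $\min\emptyset=\infty$. This defines all of $\psi_0,\dots,\psi_N$.

We check (a) for $\psi_j$ with $j$ odd. The argument for $\psi_{j-1}$ is symmetric. Clearly $\psi_j\ge\varphi_j$.

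Suppose $\psi_j(q)=d<\infty$. Choose winning positions of level $q$ and depth $d$ whose offsets from $s_j$ tend to $+\infty$, and whose times grow much faster than these offsets. If $j<N$, they enter cell $j+1$, so $\psi_j\ge\varphi_{j+1}$. If $j=N$, a subsequence enters a cell outside $B$, which is impossible. So $\psi_N$ is constantly $\infty$.

Finally, one pattern in $(*)$ serves the triples $(q,d,o)\in T_j$ for a set of offsets unbounded above. That pattern is $\psi_j$-legal at $q$. So $\psi_j$ is closed.

### 5.3. Winning the Slope Games

By symmetry it suffices to prove (b) for the right slope game for $(\varphi_j,\psi_j,s_j)$. Suppose that Eraser wins it from a level $q$. With rollbacks, he can then answer every sequence of legal patterns so that all moves are tight, no exit is visited, and every cycle has its mean left of $s_j$.

*Case 1: $j$ is odd.* Start from a triple $(q,\varphi_j(q),o)\in T_j$, and let Keeper choose patterns by $(*)$. Tight moves keep the depth equal to the potential of the current level, so her patterns are $\varphi_j$-legal. The play is therefore infinite, and by Lemma 7 its offset tends to $+\infty$. Some level $q'$ occurs infinitely often, and then $\psi_j(q')\le\varphi_j(q')$. So $q'$ is an exit, a contradiction.

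*Case 2: $j$ is even.* Write $o^-=o_{s_{j-1}}$ and $o^+=-o_{s_{j+1}}$. Then $o^-+o^+$ is a fixed positive multiple of $t$. The open cell $j$ contains no point of $M$. So the means of Eraser's cycles are not right of $s_{j-1}$, and these cycles do not decrease $o^-$.

Let $b$ bound the change of $o^-$ and $o^+$ in one move. Let $\Delta$ bound all finite values $\varphi_j(q')+g(v)$. Only finitely many pairs $(q',d)$ with $q'>\lambda$, $d\le\Delta$ and $d<\varphi_j(q')$ occur as the level and depth of a winning position. By the definition of $\varphi_j$, there is an $H>0$ such that none of these pairs occurs at a winning position with $o^-,o^+\ge H$.

Fix $H'\ge H$ and a number $k>H'+b(m+1)$. Take a winning position of level $q$ and depth $\varphi_j(q)$ with $o^-,o^+\ge k$. Let Keeper follow a winning strategy of the erosion game against Eraser's rollback strategy. While $o^-,o^+\ge H+b$, her patterns are $\varphi_j$-legal by the choice of $H$. Hence the moves are tight, and $o^-\ge k-bm$ by Lemma 7.

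At time $0$ we would have $o^-+o^+=0$, so $o^+$ must drop below $H'+b$ before then. At the first such moment:

- $H'\le o^+<H'+b$;
- the level $q'$ is not an exit, and the depth is $\varphi_j(q')$;
- the time is at least a fixed positive multiple of $k-bm$.

Letting $k\to\infty$, we obtain a level $q'$ that is not an exit and a triple $(q',\varphi_j(q'),o)\in T_{j+1}$ with $o\le-H'$. One such level works for arbitrarily large $H'$. It satisfies $\psi_j(q')\le\varphi_j(q')$, so it is an exit, a contradiction.

This completes the proof of Lemma 14. ∎

## 6. From Profiles to Islands

In this section we prove Lemma 15. We fix a consistent profile $C$, potentials as in (C2), and finite sets $X_i\subseteq C_i$.

### 6.1. Nested Polygons

Choose finite sets $A_i\subseteq C_i$ with the following properties.

1. $A_i$ contains $X_i$ and meets every $i$-cell in $C_i$.
2. $A_i$ contains every point $s_j$ of an exposed critical line that lies in $C_i$.
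3. $A_i\subseteq\operatorname{conv}(A_{i+1}\cup\dots\cup A_m\cup M_\tau)$ for every strategy $\tau$ of Eraser in the cycle game of level $i$.

By (C1), the third property can be arranged for $i=1,\dots,m$ in turn. Each step adds finitely many points, and only at higher levels.

Let $K_i=\operatorname{conv}(A_i\cup\dots\cup A_m)$ and $K_{m+1}=\emptyset$. These are nested polygons, possibly degenerate or empty. A vertex of $K_i$ outside $K_{i+1}$ belongs to $A_i$, so we have:

> $(\dagger)$ Every vertex of $K_i$ outside $K_{i+1}$ lies in $\operatorname{conv}(K_{i+1}\cup M_\tau)$, for every strategy $\tau$ of Eraser in the cycle game of level $i$.

From now on, positions may have real coordinates $x$. The *excess* of $(q,x,t)$ is the Euclidean distance from $x$ to $tK_q$, and it is infinite if $K_q=\emptyset$. For a unit vector $n$, let $h_q(n)=\max_{p\in K_q}\langle p,n\rangle$. The *$n$-depth* of the position is $t\,h_q(n)-\langle x,n\rangle$.

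**Lemma 16.** *For every unit vector $n$ there is a $\kappa$ with the following property. If $y\in tK_q$ and $\langle y,n\rangle\le\beta\le t\,h_q(n)$, then some $y'\in tK_q$ satisfies $\langle y',n\rangle=\beta$ and $|y'-y|\le\kappa(\beta-\langle y,n\rangle)$.*

*Proof.* Write $y$ as a combination of the vertices of $K_q$ with non-negative weights of sum $t$. Gradually move weight from the vertices that do not maximize $\langle\cdot,n\rangle$ to one that does. Each unit of weight moves the point by at most the diameter of $K_q$, and raises the scalar product by at least a positive constant. ∎

### 6.2. Playing in One Direction

**Lemma 17.** *For every unit vector $n$ there is a constant $E$ such that, from every position of excess $0$, Keeper can keep the excess at most $E$ until $t\le E$ or the $n$-depth is at least $2$.*

*Proof.* Here "bounded" means bounded by a constant that depends only on $n$ and the objects fixed above. We may assume throughout that $t$ exceeds a sufficiently large such constant.

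Let the play start at level $i$, with $n$-depth below $2$. Put $h=h_i(n)$ and $\ell=\{p:\langle p,n\rangle=h\}$. Define "beyond", the depth $d$ and offsets as in Section 4.2, now with the unit normal $n$.

The levels $q$ with $K_q\neq\emptyset$ and $h_q(n)=h$ form an interval $\lambda<q\le\mu$. If $\ell$ is critical, then by property 1 these are the numbers $\lambda,\mu$ of Section 4.2, and $\ell$ is exposed. For $\lambda<q\le\mu$, the sets $J_q=K_q\cap\ell$ are nested closed segments, possibly single points. By Lemma 16, the initial point $x$ is at bounded distance from $tJ_i$.

It suffices to keep $x$ at bounded distance from $tJ_q$, where $q\le\mu$ is the current level, until $d\ge2$ or a move leads to a level $q'\le\lambda$. After such a move the excess is still bounded, because $K_{q'}\supseteq K_q$. The $n$-depth is then $d+t(h_{q'}(n)-h)$, which is at least $2$ because $t$ is large. In the rest of the proof we only consider the play until one of these two events occurs.

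*Step 1: corner strategies.* Let $\lambda<q\le\mu$. Let $p$ be the right end of $J_q$, and let $q^+$ be the highest level with $p\in K_{q^+}$. Then $q\le q^+\le\mu$, and $p$ is a vertex of $K_{q^+}$ outside $K_{q^++1}$.

For small $\varepsilon>0$, the point $p$ is the only maximizer of $\langle\cdot,\nu\rangle$ on $K_{q^+}$, where $\nu=n+\varepsilon u$. By $(\dagger)$, every set $M_\tau$ of the cycle game of level $q^+$ contains a point $z$ with $\langle z-p,\nu\rangle\ge0$. That game is determined. So Keeper has a strategy in it that avoids the levels above $q^+$ and closes only cycles whose mean $z$ satisfies this inequality. As $M$ is finite and $\varepsilon$ is small, such a mean is either beyond $\ell$, or on $\ell$ and not left of $p$.

We call this strategy, played with rollbacks, the *right corner strategy* of $q$. Keeper can start it at any level up to $q^+$. Suppose she does so at bounded depth. By Lemma 7 the depth stays bounded from below. While $d<2$, only boundedly many cycles can have their mean beyond $\ell$. The other cycles do not increase the offset from $p$, so this offset rises by at most a bounded amount.

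The *left corner strategy* is symmetric.

*Step 2: an anchor.* We find a point $p_0\in J_\mu$ such that Keeper achieves her goal from all positions with level in $(\lambda,\mu]$ and with $x-tp_0$ bounded.

*Case 1: $\ell$ is not critical.* Then $\ell$ contains at most one point of $M$. Consider the two corner strategies of $\mu$. If one of them closes no cycle with mean on $\ell$, then it reaches $d\ge2$ within boundedly many rounds, and any $p_0\in J_\mu$ will do.

Otherwise $\ell$ contains a point $z\in M$ that is neither left of the right end of $J_\mu$ nor right of its left end. So $J_\mu=\{z\}$, and we put $p_0=z$. Under either corner strategy, all but boundedly many cycles have mean $p_0$. Hence $x-tp_0$ stays bounded.

*Case 2: $\ell$ is critical.* In this case we measure depth with the integer normal used in (C2), which only rescales it. Let $p_0=s_j$ for some $j$ with $\varphi_j(\mu)<\infty$. By (c) and property 2, $p_0\in J_\mu$.

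For $0\le k\le N$, *strip $k$* consists of the positions with $o_{s_k}\ge0>o_{s_{k+1}}$. For $k=0$ and $k=N$ the undefined inequality is dropped. The play *crosses* $s_k$ when it passes between strips $k-1$ and $k$. Keeper holds a current potential $\chi$ that is finite at the current level. She starts as if she were at level $\mu$ and had just crossed $s_j$. She then plays as follows.

- After crossing $s_k$, she sets $\chi=\varphi_k$. She begins the right slope game for $(\varphi_k,\psi_k,s_k)$ if she is in strip $k$, and the left slope game for $(\varphi_k,\psi_{k-1},s_k)$ if she is in strip $k-1$.
- In a slope game she follows her winning strategy from (b), with rollbacks. After a move that is not tight, she restarts the game from the current level.
- On reaching an exit in strip $k$, she sets $\chi=\psi_k$. She then plays $\psi_k$-legal patterns until the next crossing. These exist by (a).

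We verify two invariants, by simultaneous induction along the play.

First, the quantity $d-\chi(q)$ never decreases, where $q$ is the current level. Legal moves do not decrease it, and a move that is not tight increases it by at least $1$. At an exit, the value $\chi(q)$ is unchanged. Just before a crossing of $s_k$, the potential $\chi$ is one of $\varphi_k,\psi_{k-1},\psi_k$, by the second invariant. So by (a), switching to $\varphi_k$ does not increase $\chi(q)$. It follows that $d$ is bounded from below, and that only boundedly many moves are not tight before Keeper stops.

Second, during a slope game for $s_k$ the offset from $s_k$ is bounded. It is bounded just after the crossing, and it keeps its side until the next crossing. On that side, the cycles allowed by her winning strategy do not move it away from $0$. By Lemma 7, each of the boundedly many restarts adds only a bounded amount. Since $t$ is large, no other point $s_{k'}$ is crossed during this game.

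Now consider the current level $q$. If $\chi=\varphi_k$, then $s_k\in J_q$ by (c) and property 2, and $x-ts_k$ is bounded. If $\chi=\psi_k$, then $0<k<N$, and both $\varphi_k(q)$ and $\varphi_{k+1}(q)$ are finite by (a). So $[s_k,s_{k+1}]\subseteq J_q$, and $x$ is at bounded distance from $t[s_k,s_{k+1}]$. In both cases $x$ is at bounded distance from $tJ_q$, as required.

*Step 3: the general position.* By symmetry, suppose that the initial offset from $p_0$ is non-negative. Let $p$ be the right end of $J_i$. Keeper plays the right corner strategy of $i$ as long as the offset from $p_0$ remains non-negative. By Step 1, the levels stay at most $i^+$, and $x$ stays at bounded distance from $t[p_0,p]\subseteq tJ_{i^+}$.

If the offset from $p_0$ becomes negative, then $x-tp_0$ is bounded. She switches to the strategy of Step 2 and never switches back. ∎

### 6.3. Combining the Directions

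Suppose that Lemma 17 for the direction $n$ stops at a position $(q,y,t)$ of $n$-depth at least $2$. Take the point of $tK_q$ nearest to $y$ and, if necessary, move it by Lemma 16. This gives a point $y'\in tK_q$ with
$$|y-y'|\le E_n\qquad\text{and}\qquad\langle y-y',n\rangle\le-2,$$
where $E_n$ depends only on $n$. Then $\langle y-y',n'\rangle\le-1$ for every unit vector $n'$ within distance $1/E_n$ of $n$. Finitely many such neighborhoods cover the unit circle. Hence a single constant $E\ge2$ has the following property.

> $(\ddagger)$ For every unit vector $n$, and from every position of excess $0$, Keeper can keep the excess at most $E$ until either $t\le E$, or the position $(q,y,t)$ admits a point $y'\in tK_q$ with $|y-y'|\le E$ and $\langle y-y',n\rangle\le-1$.

We now describe Keeper's strategy. Let the current position be $(q,x,t)$, with finite excess $\gamma$ and $t>E$.

*Case 1: $\gamma\le E^2$.* Let $i\ge q$ be the highest level with $K_i=K_q$. Then $K_i$ has a vertex outside $K_{i+1}$. By $(\dagger)$, no set $M_\tau$ of the cycle game of level $i$ is empty.

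This implies $f(i,\dots,i)\ge i$. Otherwise every pattern allowed at level $i$ would contain an entry above $i$, and Eraser could stop the cycle game at once. Keeper plays the constant pattern $i$. The excess grows by at most $3r$.

*Case 2: $\gamma>E^2$.* Write $x=y+\gamma n$, with $y\in tK_q$ and $n$ a unit vector. Keeper follows $(\ddagger)$ for the direction $n$ from the position $(q,y,t)$. The real play is this play shifted by $\gamma n$, so its excess stays at most $\gamma+E$.

Unless $t\le E$ is reached, this phase ends with excess at most $|\gamma n+e|$, where $|e|\le E$ and $\langle e,n\rangle\le-1$. We have
$$|\gamma n+e|^2\le\gamma^2-2\gamma+E^2\le\gamma^2-\gamma\le(\gamma-\tfrac12)^2 .$$
So the phase ends with a strictly smaller excess than it began with.

Keeper alternates between these two cases. If the initial excess is at most $2$, the excess never exceeds $E^2+3r+E$ until $t\le E$. At that point $|x|$ is bounded by a constant, and she plays the remaining rounds arbitrarily. So there is an $R$ such that every integer position of excess at most $2$ is $R$-winning.

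For $p\in\operatorname{conv}X_i\subseteq K_i$, the position $(i,\lfloor tp\rfloor,t)$ has excess at most $2$. This completes the proof of Lemma 15, and with it the proofs of Theorems 3 and 4. ∎

## 7. Conclusion

We have shown that erosion is decidable for planar monotone cellular automata with any number of linearly ordered states. The velocities at which a given level can persist form a computable convex set with finitely many rational faces, some of which may be missing from it.

The proof separates two scales. Convex hulls of cycle means control motion that is linear in time. Slope games on finitely many lines control the bounded losses that can add up to slow erosion.

Several questions remain. We have not optimized the algorithm: our bound on the number of cells is doubly exponential in $m$, and the exact complexity of the problem is open. We have not considered random noise, for which the one-dimensional case is settled in [GT22]. Finally, our argument uses that the faces of a polygon are one-dimensional, and it makes no claim about higher dimensions.
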